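\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bfA}{\mathbf{A}}\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfG}{\mathbf{G}}\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfM}{\mathbf{M}}\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfU}{\mathbf{U}}\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfa}{\mathbf{a}}\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfh}{\mathbf{h}}\newcommand{\bfq}{\mathbf{q}}
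\newcommand{\bfy}{\mathbf{y}}
\newcommand{\calA}{\mathcal{A}}\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}

\title{Limits of matrix embeddings for numerically stable coded matrix computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ramamoorthy and Tang stabilized coded matrix computation by replacing scalar evaluation points with small matrices, and asked whether stability is possible when the number of stragglers $s$ is large. We give a negative answer for two classes of schemes. The first consists of all exact linear schemes that split the inner dimension, however finely, and have each worker return one block of the size of $\bfA^T\bfB$. If workers store a fraction $1/p$ of each matrix and the threshold is $2p-1+g$, we show that decoding amplifies errors by $2^{\lfloor c\min(s,p)/(g+1)\rfloor}$ or more, where $c>0$ is absolute. The size of the embedding does not enter the bound. Thus, when $s$ and $p$ are proportional to the number of workers $n$, polynomial amplification requires $g=\Omega(n/\log n)$. We also allow $\bfA$ to be split into block-columns, and prove that every scheme of optimal threshold with $p,s\ge2$ is a polynomial code after a change of basis. The second class consists of column-wise schemes that are invariant under a cyclic shift of the workers. For embeddings of fixed size and prime $n$, we show that their worst-case condition number can be forced to be $e^{\Omega(\sqrt n)}$ by a constant fraction of stragglers.
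\end{abstract}

\section{Introduction}
A distributed matrix product is only as fast as its slowest worker. Coded computation removes this dependence by assigning redundant tasks, so that any $\tau$ of the $n$ workers determine the result. The best known thresholds $\tau$ come from polynomial evaluation and interpolation \cite{yu17,yu20,dutta20}. Over the reals, interpolation can destroy all the significant digits of the answer.

Ramamoorthy and Tang \cite{RT} evaluated the polynomials at rotation and circulant permutation matrices. Their recovery matrices have condition number $O(n^{s+5.5})$, where $s=n-\tau$. This is polynomial for fixed $s$ but gives no useful guarantee when $s$ is a fraction of $n$, and they posed the design of stable schemes for that regime as an open problem.

Their work suggests an approach. Since $2\times2$ embeddings help, larger or non-commuting ones might help more, especially with an extra worker or slightly more storage. For column-wise matrix-vector multiplication this is true, and a random code achieves it (Section~\ref{sec:comps}). Our main result is that it fails when the inner dimension is split. In that setting no refinement of the rows, of any size, removes the exponential loss unless a substantial part of the threshold or storage is given up.

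Section~\ref{sec:form} defines the models and Section~\ref{sec:back} reviews earlier work. Section~\ref{sec:row} proves the main bound and classifies the optimal schemes. Section~\ref{sec:cyc} treats cyclic column-wise schemes. Section~\ref{sec:comps} compares the bounds with constructions, and Section~\ref{sec:concl} lists what remains open. Two of the proofs are in the Appendix.

\section{Problem Formulation}\label{sec:form}
Throughout, $\F$ is $\mathbb R$ or $\mathbb C$, $[m]=\{0,\dots,m-1\}$, $\|\cdot\|$ is the Euclidean or spectral norm, and $*$ is the conjugate transpose. The number of stragglers is $s=n-\tau\ge1$.

Split $\bfA$ into $\Delta$ block-rows and $k$ block-columns, and split $\bfB$, which may be a vector, into $\Delta$ block-rows. The master wants $\sum_{j}\bfA_{j,u}^T\bfB_j$ for every $u\in[k]$. Each worker stores $\ell$ linear combinations of the blocks of $\bfA$ and $\ell$ of the blocks of $\bfB$. It returns one linear combination of their pairwise products. The output of worker $i$ is therefore
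\[
\sum_{u,j,j'}\bfM_i\big((u,j),j'\big)\,\bfA_{j,u}^T\bfB_{j'}
\]
for a matrix $\bfM_i$ of rank at most $\ell$.

\begin{definition}{\it Row-wise scheme.}
A row-wise scheme of threshold $\tau$ is a list $\bfM_0,\dots,\bfM_{n-1}\in\F^{k\Delta\times\Delta}$ of matrices of rank at most $\ell$, any $\tau$ of which have all the targets $\bfE_u=\bfe_u\otimes\bfI_\Delta$, $u\in[k]$, in their span. We put
\[
p=\Delta/\ell,\qquad g=\tau+1-(k+1)p,
\]
and call $g$ the \emph{excess}. Neither $p$ nor $g$ has to be an integer.
\end{definition}

The storage fractions are $1/(kp)$ for $\bfA$ and $1/p$ for $\bfB$. Lemma~\ref{lem:rel} shows that $g\ge0$. Extra storage and extra workers both appear as an increase of $g$. MatDot codes \cite{dutta20} have $k=\ell=1$ and $g=0$. Entangled polynomial codes \cite{yu20} with $k_B=1$ have $\ell=1$ and $g=0$. The scheme of \cite[Sec.~V]{RT} with $k_A=k_B=1$ has $\ell=2$ and $g=0$.

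\begin{definition}{\it Error amplification.}
\[
\Gamma=\max_{|S|=\tau}\ \max_{u\in[k]}\ \min\Big\{\sum_{i\in S}|c_i|\,\|\bfM_i\|\;:\;\sum_{i\in S}c_i\bfM_i=\bfE_u\Big\}.
\]
\end{definition}

For inputs of unit Frobenius norm, the output of worker $i$ has norm at most $\|\bfM_i\|$. If it is perturbed by up to $\eta\|\bfM_i\|$, then $\Gamma\eta$ is the worst-case error in a decoded block. Clearly $\Gamma\ge1$, and discarding workers does not increase $\Gamma$.

\begin{definition}{\it Column-wise scheme.}
A column-wise scheme is given by a generator matrix $\bfG=[\bfG_0|\cdots|\bfG_{n-1}]$ whose blocks have size $\Delta\times\ell$, such that the submatrix $\bfG_S$ formed by any $\tau$ blocks has rank $\Delta$. Its \emph{surplus} is $\delta=\tau\ell-\Delta$. Its worst-case condition number is $\kappa=\max_{|S|=\tau}\sigma_{\max}(\bfG_S)/\sigma_{\min}(\bfG_S)$. The scheme is \emph{cyclic} if the row space of $\bfG$ is invariant under the cyclic shift of the $n$ blocks.
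\end{definition}

The rotation schemes of \cite[Sec.~IV]{RT} with $q=n$ are cyclic and have $\delta=0$.

\section{Background, Related Work and Summary of Contributions}\label{sec:back}
Fahim and Cadambe \cite{FC} used Chebyshev polynomials to obtain condition numbers $O(n^{2s})$, and \cite{RT} lowered the exponent to $s+5.5$. Jeong et al.\ \cite{jeong} showed that approximate decoding can nearly halve the MatDot threshold. Here decoding is exact in the absence of noise.

The lower bounds known to us concern particular matrices. Pan \cite{pan} treats Vandermonde matrices. Barnett \cite{barnett} and Shah and Urschel \cite{SU} treat contiguous Fourier submatrices. Shmalo \cite{shmalo}, refining \cite{RS}, finds the exponential rate for square submatrices of a Gaussian matrix. None of these results rules out a better code. Fickus and Mixon \cite{FM} prove bounds for all frames, but those bounds are polynomial. An exponential bound for all real column-wise codes with $\ell=1$ and $n=2\tau-1$ is essentially the conjecture of Balan and Wang \cite{BW}.

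Several of our ideas are borrowed. For $\ell=1$, the principle that codes with a small product must be Reed--Solomon codes goes back to Castelnuovo's lemma, and Mirandola and Z\'emor \cite{MZ} prove a coding-theoretic form of it. Multiplying by a ratio of two codewords is the classical base-point-free pencil trick. The choice of subspace in the proof of Theorem~\ref{thm:main} imitates the Harder--Narasimhan filtration. Section~\ref{sec:cyc} combines the potential-theoretic idea of Erd\H{o}s and Tur\'an \cite{ET} with an averaging over progressions in the spirit of Roth \cite{roth}.

\subsection{Summary of contributions}
\begin{itemize}
\item We prove a trade-off between threshold, storage and stability for every row-wise scheme (Theorem~\ref{thm:main}). It assumes no polynomial structure, symmetry or commutativity, and it is independent of $\ell$.
\item We classify the row-wise schemes of optimal threshold (Theorem~\ref{thm:rigid}). Once $\bfB$ is divided among the workers at all ($p\ge2$), they are polynomial codes, and they are exponentially unstable in $\min(s,kp)$.
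\item We prove a stretched exponential bound for cyclic column-wise schemes (Theorem~\ref{thm:cyc}).
\end{itemize}
Table~\ref{tab} lists the bounds.

\begin{table}[t]
\centering
\caption{Lower bounds proved in this paper. The constant $c>0$ is absolute.}\label{tab}
\begin{tabular}{|l|l|l|}\hline
Schemes & Embedding size & Lower bound\\\hline
Row-wise, excess $g$ & any & $\Gamma\ge k^{-1/2}\,2^{\lfloor c\min(s/k,\,p)/(g+1)\rfloor}$\\\hline
Row-wise, $g=0$, integer $p\ge2$ & any & $\Gamma\ge k^{-1/2}\,2^{\lfloor \min(s,\,kp-1)/16\rfloor}$\\\hline
Cyclic, $\delta=0$, $n$ prime & $\ell\le n/(2s)$ & $\kappa\ge e^{c\sqrt{s/\ell}}/(3n^2\ell^{3/2})$\\\hline
Cyclic, $\delta=0$, any $n\ge 3$ & $\ell=1$ & $\kappa\ge e^{c\min(s,\tau)/\sqrt n}/(3n^2)$\\\hline
\end{tabular}
\end{table}

\section{Instability of Row-wise Schemes}\label{sec:row}
\begin{theorem}\label{thm:main}
Every row-wise scheme satisfies
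\[
\Gamma\ \ge\ k^{-1/2}\,2^{J},\qquad J=\left\lfloor\frac{\min(s/k,\,p)}{10^4\,(g+1)}\right\rfloor .
\]
\end{theorem}

We have not optimized the constant. The next example shows the idea.

\begin{example}
In a MatDot code the input $\bfA$ is a polynomial $f$ of degree less than $p$, and worker $i$ sees $f(x_i)$. Suppose $s$ is a fixed fraction of $n$. Some polynomial $h$ of bounded degree is at most half its largest value outside a set of $s$ points. Then $f=h^J$, with $J$ proportional to $p$, is exponentially small outside that set. If those $s$ workers straggle, the others can hardly tell $f$ from zero.

A general scheme comes with no points $x_i$. We manufacture them from two linear relations among the $\bfM_i$. This defines ``multiplication by $x$'' on most inputs, but only for about $\tau$ of the workers. The main difficulty is to control the remaining workers at a cost that does not grow with their number.
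\end{example}

\subsection{Relations and multiplication operators}
A \emph{relation} is a vector $d\in\F^n$ with $\sum_i d_i\bfM_i=0$. A worker $i\in T$ is \emph{isolated in $T$} if every relation supported in $T$ vanishes at $i$. Let $T^\circ$ be the set of workers of $T$ that are not isolated in $T$. A generic relation supported in $T$ has support exactly $T^\circ$.

\begin{lemma}\label{lem:rel}
If $|T|\ge\tau+1$, then the matrices $\bfM_i$, $i\in T^\circ$, span all the targets, and at most $g$ workers are isolated in $T$. In particular $g\ge0$.
\end{lemma}
\begin{proof}
Two representations of a target supported in $T$ differ by a relation, so they agree at any isolated worker $i$. One such representation avoids $i$, so all of them do. This proves the first claim.

Suppose $|T|=\tau+1$, and let $d$ have support $T^\circ$. Take rank factorizations $\bfM_i=\bfU_i\bfV_i$ for $i\in T^\circ$. Place the $\bfU_i$ side by side to form $\bfU$, stack the $\bfV_i$ to form $\bfV$, and let $\bfD=\mathrm{diag}(d_i\bfI)$. Then $\bfU\bfD\bfV=0$ and $\bfD$ is invertible. By the first claim $\rank\bfU=k\Delta$ and $\rank\bfV=\Delta$. Sylvester's inequality gives $(k+1)\Delta\le|T^\circ|\ell$, which means $|T|-|T^\circ|\le g$.

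An isolated worker stays isolated in any subset containing it. Hence a larger $T$ with more than $g$ isolated workers would contain a set of size $\tau+1$ with the same property.
\end{proof}

Let $\bfQ$ be a $\Delta\times\Delta'$ matrix with orthonormal columns. We call the matrices
\[
\bfN_i=(\bfI_k\otimes\bfQ^*)\,\bfM_i\,\bfQ
\]
a \emph{compression} of the scheme. Relations and decoding identities remain valid, with targets $\bfE'_u=\bfe_u\otimes\bfI_{\Delta'}$, and $\|\bfN_i\|\le\|\bfM_i\|$. Below, $\bfa\in\F^{k\Delta'}$ is a row vector and $\bfb\in\F^{\Delta'}$ is a column vector. Decodability implies:
\begin{equation}\label{eq:inj}
\text{if $\bfa\bfN_i=0$ for $\tau$ workers then $\bfa=0$, and likewise for $\bfN_i\bfb$.}
\end{equation}

\begin{lemma}\label{lem:shift}
Let $T_0\subseteq T$ with $|T_0|=\tau+2$, and suppose that the matrices $\bfM_i$, $i\in T$, span every $\bfM_j$. Put $\nu=\sum_{i\in T}\rank\bfN_i-(k+1)\Delta'$. Then there are scalars $d_i,x_i$ for $i\in T$, a space $\calA$ of row vectors and a space $\calB$ of column vectors, each of codimension at most $\nu$, and linear maps $\sigma:\calA\to\F^{k\Delta'}$ and $\sigma:\calB\to\F^{\Delta'}$ with the following properties.
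\begin{itemize}
\item[(i)] The vectors $(d_i)$ and $(d_ix_i)$ are relations, $d$ has support $T_0^\circ$, and no value occurs more than $g+1$ times among the $x_i$.
\item[(ii)] For $i\in T$, $\bfa\in\calA$ and $\bfb\in\calB$, we have $(\sigma\bfa)\bfN_i=x_i\,\bfa\bfN_i$ and $\bfN_i(\sigma\bfb)=x_i\,\bfN_i\bfb$.
\item[(iii)] For every $j\in[n]$, $\bfa\in\calA$ and $\bfb\in\calB$, we have $(\sigma\bfa)\bfN_j\bfb=\bfa\bfN_j(\sigma\bfb)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a generic pair $d,d'$ of relations of the original scheme supported in $T_0$. Put $x_i=d_i'/d_i$ on $T_0^\circ$, and give the other workers of $T$ distinct new values. Suppose $x_i=x_j$ with $i\ne j$. By genericity, coordinates $i$ and $j$ are proportional on all relations supported in $T_0$. Hence $j$ is isolated in $T_0\setminus\{i\}$. Lemma~\ref{lem:rel} now gives (i).

Form $\bfU,\bfV,\bfD$ as in the proof of Lemma~\ref{lem:rel}, this time from the $\bfN_i$ with $i\in T$, and let $\bfX=\mathrm{diag}(x_i\bfI)$. Then
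\[
\bfU\bfD\bfV=\bfU\bfX\bfD\bfV=0 .
\]
The workers in $T_0^\circ$ span the targets. So $\bfU$ and $\bfU\bfD$ have rank $k\Delta'$, while $\bfV$ and $\bfD\bfV$ have rank $\Delta'$.

The rows of $\bfU$ and of $\bfU\bfX$ lie in the left kernel of $\bfD\bfV$, which has dimension $k\Delta'+\nu$. Therefore the vectors $\bfa$ for which $\bfa\bfU\bfX$ lies in the row space of $\bfU$ form a space $\calA$ of codimension at most $\nu$. Define $\sigma\bfa$ by $(\sigma\bfa)\bfU=\bfa\bfU\bfX$. In the same way, the columns of $\bfV$ and $\bfX\bfV$ lie in the kernel of $\bfU\bfD$, which has dimension $\Delta'+\nu$. This gives $\calB$, with $\bfV(\sigma\bfb)=\bfX\bfV\bfb$, and proves (ii).

For $j\in T$, (iii) follows from (ii). It extends to all $j$ by linearity.
\end{proof}

\subsection{Inputs that hide on the stragglers}
\begin{lemma}\label{lem:conc}
Suppose that $f\mapsto\bfa_f$ is an injective linear map from the polynomials of degree at most $m$ to row vectors, and that
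\[
\bfa_f\bfN_i=f(x_i)\,\bfy_i\qquad\text{for all } i\in[n],
\]
with fixed scalars $x_i$ and vectors $\bfy_i$. Then $\Gamma\ge k^{-1/2}2^{\lfloor ms/(4n)\rfloor}$.
\end{lemma}
\begin{proof}
We may assume that $L=\lfloor ms/(4n)\rfloor\ge1$. Put $e=\lceil4n/s\rceil$, so that $L(e-1)\le m$. Let $w_i=\|\bfy_i\|/\|\bfN_i\|$, with $w_i=0$ if $\bfy_i=0$. Consider the vectors
\[
v=\big(w_i^{1/L}h(x_i)\big)_{i\in[n]},\qquad \deg h<e .
\]
If $v=0$, then $\bfa_h=0$ by (\ref{eq:inj}), and so $h=0$. These vectors therefore form a subspace of dimension $e$.

The orthogonal projection onto this subspace has trace $e$, so one of its diagonal entries is at least $e/n$. Thus the subspace contains a unit vector $v$ with $|v_{i_0}|^2\ge e/n\ge4/s$ for some $i_0$. Let $S$ index the $\tau$ entries of $v$ that are smallest in modulus. For $i\in S$ we have $|v_i|^2\le1/s$, and hence $|v_i|\le|v_{i_0}|/2$.

Let $h$ correspond to $v$, and take $f=h^L$. Then $\|\bfa_f\bfN_i\|=|v_i|^L\|\bfN_i\|$ for every $i$. The case $i=i_0$ gives $\|\bfa_f\|\ge|v_{i_0}|^L$. So the unit vector $\bfa=\bfa_f/\|\bfa_f\|$ satisfies
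\begin{equation}\label{eq:hide}
\|\bfa\bfN_i\|\le2^{-L}\|\bfM_i\|\qquad(i\in S).
\end{equation}
For some $u$ we have $\|\bfa\bfE'_u\|\ge k^{-1/2}$. Decoding this target from $S$ gives $k^{-1/2}\le2^{-L}\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu=\min(s,kp)$. We may assume $J\ge1$, that is, $\mu\ge10^4k(g+1)$. Discard workers until $s\le kp/2$. We can do so while keeping $s\ge\mu/3$. From now on
\[
g+2\le s\le kp/2,\qquad n=(k+1)p+g-1+s\le3kp .
\]

\noindent{\it Step 1: a compression.} Choose a subspace $W\subseteq\F^\Delta$ that minimizes
\[
\Phi(W)=\sum_{i\in[n]}\dim(\bfM_iW)-12k\dim W .
\]
Let $\Delta'=\dim W$, let the columns of $\bfQ$ be an orthonormal basis of $W$, and put $r_i=\rank\bfN_i$. Comparing $W$ with $\F^\Delta$ gives
\begin{equation}\label{eq:ranks}
0\le\sum_i r_i\le\sum_i\dim(\bfM_iW)\le n\ell-12k(\Delta-\Delta').
\end{equation}
Since $n\ell\le3k\Delta$, it follows that $\Delta'\ge3\Delta/4$.

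Now let $Y\subseteq\F^{\Delta'}$ be any subspace, and let $Y^0$ be the space of row vectors that annihilate it. The row space $\row(\bfN_i)$ is contained in $\row(\bfM_i\bfQ)$, so
\[
\dim\big(\row(\bfN_i)\cap Y^0\big)\le\dim(\bfM_iW)-\dim(\bfM_i\bfQ Y).
\]
Summing and using $\Phi(\bfQ Y)\ge\Phi(W)$, we obtain
\begin{equation}\label{eq:HN}
\sum_{i\in[n]}\dim\big(\row(\bfN_i)\cap Y^0\big)\le12k\dim Y^0 .
\end{equation}

\noindent{\it Step 2: the set $T$.} Let $T_0$ consist of $\tau+2$ workers with the smallest ranks $r_i$. We have $12k(\tau+2)/n\ge k+1$, so (\ref{eq:ranks}) gives
\[
\sum_{i\in T_0}r_i\le(\tau+2)\ell-(k+1)(\Delta-\Delta')=(k+1)\Delta'+(g+1)\ell .
\]
Add workers to $T_0$ one at a time, each with $\bfM_j$ outside the current span, until every $\bfM_j$ is spanned. Call the resulting set $T$. The added workers are isolated in $T$, so there are at most $g$ of them by Lemma~\ref{lem:rel}. We may therefore apply Lemma~\ref{lem:shift} with $\nu\le(2g+1)\ell$.

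\noindent{\it Step 3: the workers outside $T$.} Let
\[
\calK=\{\bfa:\ \bfa\bfN_j=0\text{ for all }j\notin T\}.
\]
Then $\dim\calK\ge k\Delta'-s\ell\ge k\Delta/4$. Take $\bfa\in\calK\cap\calA$ and $j\notin T$. By Lemma~\ref{lem:shift}(iii),
\[
(\sigma\bfa)\bfN_j\in\row(\bfN_j)\cap\calB^0 .
\]
By (\ref{eq:HN}), the linear map $\bfa\mapsto((\sigma\bfa)\bfN_j)_{j\notin T}$ on $\calK\cap\calA$ has rank at most $12k\nu$. Consequently
\[
\calK_1=\{\bfa\in\calK\cap\calA:\ \sigma\bfa\in\calK\}
\]
has codimension at most $13k\nu$ in $\calK$. Define $\calK_{m+1}=\{\bfa\in\calK_1:\sigma\bfa\in\calK_m\}$. By induction, $\calK_m$ has codimension at most $13k\nu m$ in $\calK$.

Let $m$ be the largest integer less than $p/(52(2g+1))$. Then $13k\nu m<k\Delta/4$, so $\calK_m$ contains a vector $\bfa\ne0$. Our assumption on $\mu$ also gives $m\ge p/(208(g+1))$.

\noindent{\it Step 4: conclusion.} For $\deg f\le m$, put $\bfa_f=f(\sigma)\bfa$. Then $\bfa_f\bfN_i=f(x_i)\,\bfa\bfN_i$ for $i\in T$. The same identity holds for $i\notin T$ with any choice of $x_i$, because both sides vanish.

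We check that $f\mapsto\bfa_f$ is injective. Suppose $\bfa_f=0$ with $f\neq0$. The points $x_i$ with $\bfa\bfN_i\ne0$ are roots of $f$, so they take at most $m$ values. They take at least one value by (\ref{eq:inj}). Let $h$, of degree less than $m$, vanish at all of these values except one. By Lemma~\ref{lem:shift}(i), $\bfa_h\bfN_i$ is nonzero for at least one worker and for at most $g+1\le s$ workers. This contradicts (\ref{eq:inj}).

Lemma~\ref{lem:conc} now applies, and
\[
\frac{ms}{4n}\ge\frac{p}{208(g+1)}\cdot\frac{\mu/3}{12kp}=\frac{\mu}{7488\,k(g+1)}\ge J.\qedhere
\]
\end{proof}

\begin{remark}
A nonlinear decoder does no better. Take $\bfa$ from (\ref{eq:hide}) and a unit vector $\bfb$ with $|\bfa\bfE'_u\bfb|\ge k^{-1/2}$. Use the entries of $\bfa(\bfI_k\otimes\bfQ^*)$ and $\bfQ\bfb$ as the blocks of $\bfA$ and $\bfB$. The product then has an entry of size at least $k^{-1/2}$. Yet at noise level $\eta=2^{-J}$, the outputs of the workers in $S$ are consistent with $\bfA=0$.
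\end{remark}

\begin{remark}
Let $k=1$, and let $s$ and $p$ be proportional to $n$. Then $\Gamma=n^{O(1)}$ forces $g=\Omega(n/\log n)$. In particular, any fixed number of extra workers leaves $\Gamma$ exponential. A storage overhead $\epsilon$ at threshold $2p_0-1$, meaning $p=p_0/(1+\epsilon)$, gives $g\le2\epsilon p_0$. Polynomial amplification therefore needs $\epsilon=\Omega(1/\log n)$.
\end{remark}

\subsection{Schemes of optimal threshold}
When $g=0$ we can describe all schemes. This also removes the factor $1/k$ from the exponent.

\begin{theorem}\label{thm:rigid}
Let $p\ge2$ be an integer, let $\tau=(k+1)p-1$, and let $s\ge2$. For every row-wise scheme with these parameters there are bases of $\F^{k\Delta}$ and $\F^\Delta$, scalars $\mu_i,x_i$, and one invertible $\ell\times\ell$ matrix $\bfC$ such that
\[
\bfM_i=\mu_i\,\big[x_i^{\,e+e'}\big]_{e\in[kp],\,e'\in[p]}\otimes\bfC\qquad\text{for all } i\in[n].
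\]
Moreover $\Gamma\ge k^{-1/2}\,2^{\lfloor\min(s,\,kp-1)/16\rfloor}$.
\end{theorem}

The proof is in Appendix~\ref{app:rigid}. Thus every embedding of optimal threshold consists of $\ell$ copies of a single polynomial code, all with the same evaluation points.

\section{Instability of Cyclic Column-wise Schemes}\label{sec:cyc}
A natural way to modify the rotation schemes of \cite{RT} is to replace the consecutive exponents by a better spread set, or to use larger matrices of order $n$. All such schemes are cyclic.

\begin{theorem}\label{thm:cyc}
Consider a cyclic column-wise scheme.
\begin{itemize}
\item[(i)] If $n$ is prime and $\rho$ is the distance from $\Delta$ to the nearest multiple of $n$, then
\[
\kappa\ge\frac1{3n^2\ell^{3/2}}\exp\Big(\frac{\sqrt{\rho/2}-\delta}{2\ell}\Big).
\]
In particular, if $\delta=0$ and $s\ell\le n/2$, the exponent is $\sqrt{s/(8\ell)}$.
\item[(ii)] If $\ell=1$, $\delta=0$ and $n\ge3$ is arbitrary, then $\kappa\ge\frac1{3n^2}\exp\big(0.45\min(s,\tau)/\sqrt n\big)$.
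\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:cyc}. The bad straggler set is an arithmetic progression modulo $n$.

\begin{remark}
Part (ii) with $n=2\tau-1$ shows that every cyclic frame of $2\tau-1$ unit vectors in $\mathbb R^\tau$ has a square submatrix with least singular value $e^{-\Omega(\sqrt\tau)}$. This is a stretched exponential form of the conjecture of \cite{BW} for such frames.
\end{remark}

\section{Comparisons}\label{sec:comps}
{\it The exponential order is correct for $g=0$.} Let $k=1$, $n=2p-1+s$ and $z_i=e^{2\pi\mathrm{i}\,i/n}$. Take $\bfM_i=\bfh_i\bfh_i^*/p$ with $\bfh_i=(1,z_i,\dots,z_i^{p-1})^T$. Given the stragglers, let $q$ be the polynomial of degree less than $s$ that interpolates $-z^{-p}$ at their points. The coefficients
\[
c_i=\frac pn\big(1+z_i^pq(z_i)\big)
\]
vanish on the stragglers and satisfy $\sum_ic_i\bfM_i=\bfI$. On the unit circle, the divided differences of $z^{-p}$ of order $j$ have modulus at most $\binom{p+j-1}{j}\le2^{p+j-1}$. Newton's formula then gives $\Gamma\le p\,2^{p+2s}$.

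The $\bfM_i$ are Hermitian, so the real parts of the $c_i$ also decode. Writing complex numbers as $2\times2$ real matrices gives a real rotation scheme with $\ell=2$ and the same bound. Hence, for $g=0$ and $s=\Theta(p)$, the optimal amplification over all embeddings is $2^{\Theta(n)}$.

{\it Column-wise splitting behaves differently.} Chen and Dongarra \cite{CD} show that an $m\times N$ real Gaussian matrix with $2\le m\le N$ has condition number above $xN/(N-m+1)$ with probability less than $(6.414/x)^{N-m+1}$, for every $x\ge N-m+1$.

Let $n\ge12$ and $\tau\ge2$, and take a Gaussian generator with $\ell=n$ and $\Delta=(\tau-1)n$. Apply the bound with $x=n+1$ to each of the at most $2^n$ recovery sets. This gives a column-wise matrix-vector scheme with storage fraction $1/(\tau-1)$ and $\kappa\le n^2$. So one extra worker and a large embedding suffice there, while by Theorem~\ref{thm:main} they cannot suffice for row-wise schemes.

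\section{Conclusions and Future Work}\label{sec:concl}
For schemes that split the inner dimension, instability with many stragglers is forced by the threshold and the storage. It does not come from a poor choice of points, basis or row embedding.

These results do not settle the question of \cite{RT} in full. We have no exponential bound for general column-wise schemes with $\delta=0$ and small $\ell$, which would include the conjecture of \cite{BW}. Theorem~\ref{thm:cyc} needs symmetry and is only stretched exponential. Our row-wise model does not cover approximate decoding, or schemes that also refine the columns and return several different blocks per worker. Finally, we have shown that Theorem~\ref{thm:main} has the right order only for $k=1$, $g=0$ and $s=\Theta(p)$. We have not determined the exact dependence on $g$.

\appendices
\section{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}
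Since $g=0$, no worker is isolated in a set of more than $\tau$ workers. So any set $T$ of $\tau+2$ workers spans every $\bfM_j$. Apply Lemma~\ref{lem:shift} with $T_0=T$ and $\bfQ=\bfI$. Then all $d_i$ are nonzero, the $x_i$ are distinct, and $\nu\le\ell$.

Let $\calA_m$ and $\calB_m$ be the spaces on which $\sigma^{m-1}$ is defined. They have codimension at most $(m-1)\ell$, so
\begin{equation}\label{eq:dims}
\dim\calA_{kp}\ge\ell,\qquad\dim\calB_p\ge\ell .
\end{equation}

{\it Longest chains.} If every $\calB_m$ were nonzero, some $\bfb\ne0$ would admit all powers of $\sigma$. Applying a Lagrange polynomial in $\sigma$ would give a nonzero vector killed by all but one worker of $T$, contradicting (\ref{eq:inj}). So let $m$ be the largest index with $\calB_m\neq0$, and put $\beta=\dim\calB_m$.

The sum $Y=\sum_{e<m}\sigma^e\calB_m$ is direct and has dimension $m\beta$. To see this, suppose $\sum_{e\le e_0}\sigma^e\bfb_e=0$ with $\bfb_{e_0}\neq0$. Then $e_0\ge1$ and $\sigma^{e_0}\bfb_{e_0}\in\calB_{m-e_0+1}$. This puts $\bfb_{e_0}$ in $\calB_{m+1}=0$, a contradiction.

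For $\bfb\in\calB_m$ and any $\bfa$, the two relations give
\[
\sum_{i\in T}d_ix_i^e\,\bfa\bfM_i\bfb=0\qquad(0\le e\le m).
\]
The vector $(\bfa\bfM_i\bfb)_{i\in T}$ is not always zero, so $m\le\tau$, and it lies in a fixed space of dimension $\tau+1-m$. Hence the vectors $\bfa$ with $\bfa\bfM_i\calB_m=0$ for all $i\in T$ form a space of codimension at most $\beta(\tau+1-m)$.

Each such $\bfa$ annihilates $\bfM_iY$ for all $i\in T$, and therefore annihilates $\bfE_uY$ for all $u$. The latter condition has codimension $km\beta$. Thus $km\le\tau+1-m$, that is, $m\le p$. By (\ref{eq:dims}) we get $m=p$, $\beta=\ell$ and $Y=\F^\Delta$.

Now repeat the argument for rows. Let $m$ be the largest index with $\calA_m\ne0$, and define $\beta$ and $Y$ as before. The columns $\bfb$ with $\calA_m\bfM_i\bfb=0$ for all $i\in T$ form a space of codimension at most $\beta(\tau+1-m)$. They satisfy $Y\bfE_u\bfb=0$ for every $u$. So each of the $k$ components of a vector in $Y$ lies in the annihilator of this space. Hence $m\le k(\tau+1-m)$, that is, $m\le kp$. By (\ref{eq:dims}) we get $m=kp$, $\beta=\ell$ and $Y=\F^{k\Delta}$.

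{\it The normal form.} Choose bases of $\calA_{kp}$ and $\calB_p$. Their images under the powers of $\sigma$ form bases of $\F^{k\Delta}$ and $\F^\Delta$. For $\bfa\in\calA_{kp}$ and $\bfb\in\calB_p$, the relations give $\sum_{i\in T} d_ix_i^e\,\bfa\bfM_i\bfb=0$ for $0\le e\le kp+p-1=\tau$. These equations have a one-dimensional solution space, spanned by a vector $(\mu_i)_{i\in T}$. So $\bfa\bfM_i\bfb=\mu_i\bfC(\bfa,\bfb)$ for a single bilinear form $\bfC$. This is the stated form of $\bfM_i$ for $i\in T$, and $\bfC$ is invertible by (\ref{eq:inj}).

Every other $\bfM_j$ is a linear combination of these. It therefore equals $\bfH_j\otimes\bfC$ with $\bfH_j$ a $kp\times p$ Hankel matrix, and $\rank\bfM_j\le\ell$ forces $\rank\bfH_j\le1$. A Hankel matrix of rank at most one, with at least two rows and two columns, is either $\mu_j[x_j^{e+e'}]$ or is supported on its last entry. The second case is evaluation at $x_j=\infty$. A M\"obius change of variable, which only changes the two bases, makes all $n$ points finite.

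Finally, fix a nonzero vector in $\F^\ell$ and let $\bfa_f$ be its Kronecker product with the coefficient vector of $f$. Lemma~\ref{lem:conc} applies with $m=kp-1$. Since $n\le3m+s$, we have $ms/(4n)\ge\min(s,m)/16$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:cyc}}\label{app:cyc}
Let $\calC\subseteq(\mathbb C^\ell)^n$ be the complex row space of $\bfG$. Put $\omega=e^{2\pi\mathrm{i}/n}$ and $\hat\bfc(f)=\sum_i\bfc_i\omega^{if}$. By shift invariance,
\[
\calC=\{\bfc:\hat\bfc(f)\in V_f\text{ for all }f\}
\]
for subspaces $V_f\subseteq\mathbb C^\ell$. Their codimensions $r_f$ sum to $n\ell-\Delta=s\ell+\delta$. Write $\hat r(a)=\sum_fr_f\omega^{af}$.

\begin{lemma}\label{lem:ap}
If $\gcd(a,n)=1$, then $\kappa\ge R/(3n^2\ell^{3/2})$, where $R=\exp\big((|\hat r(a)|-\delta)/(2\ell)\big)$.
\end{lemma}
\begin{proof}
We may assume $R>1$. Let the stragglers be $0,a,\dots,(s-1)a$, and let $S$ be the set of remaining workers. Identify a vector $\bfc$ supported on the stragglers with the polynomial $\bfq(z)=\sum_{j<s}\bfc_{ja}z^j$. Then $\hat\bfc(f)=\bfq(z_f)$, where $z_f=\omega^{af}$.

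For each $f$, choose $r_f$ orthonormal rows $\bfh$ annihilating $V_f$, and form the functionals $\lambda(\bfq)=\bfh\,\bfq(z_f)$. Then
\[
\mathrm{dist}(\bfc,\calC)^2=\frac1n\sum_\lambda|\lambda(\bfq)|^2 .
\]
No nonzero codeword is supported on the stragglers. So these $s\ell+\delta$ functionals have rank $s\ell$ on the polynomials of degree less than $s$. Select $s\ell$ of them with determinant of largest modulus. By Cramer's rule, each of the others is a combination of the selected ones with coefficients of modulus at most one. Let $r_f'$ be the number selected at frequency $f$.

For $e\in[\ell]$, let $\bfq_e$ be the polynomial of degree less than $s$ that agrees with $z^s\bfe_e$ on the selected functionals. Then $|\lambda(\bfq_e)|\le s\ell$ for every $\lambda$. The matrix
\[
\bfP(z)=z^s\bfI-[\bfq_0(z)\ \cdots\ \bfq_{\ell-1}(z)]
\]
has corank at least $r'_f$ at $z_f$, and its determinant is monic of degree $s\ell$. Hence $\det\bfP(z)=\prod_f(z-z_f)^{r_f'}$.

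The function $U(\theta)=\log|\det\bfP(e^{\mathrm{i}\theta})|$ has mean zero. Its first Fourier coefficient has modulus
\[
\tfrac12\Big|\sum_fr_f'z_f\Big|\ge\tfrac12\big(|\hat r(a)|-\delta\big).
\]
The function $\max U-U$ is nonnegative with mean $\max U$, so $\max U$ is at least this modulus. By Hadamard's inequality, some column of $\bfP$ has norm at least $R$ at some point of the unit circle. The vector $\bfc$ of the corresponding $\bfq_e$ therefore satisfies
\[
\|\bfc\|\ge(R-1)/\sqrt s,\qquad 0<\mathrm{dist}(\bfc,\calC)\le s\ell^{3/2}.
\]
Its orthogonal projection $\bfc'$ onto $\calC$ has $\|\bfc'\|/\|\bfc'_S\|\ge(R-1)/(s\ell)^{3/2}-1$.

Shift $\bfc'$ and $S$ together so that $S$ contains a worker with the largest $\|\bfG_i\|$. Then $\|\bfG_S\|\ge\|\bfG\|/\sqrt n$, while $\sigma_{\min}(\bfG_S)\le\|\bfG\|\,\|\bfc'_S\|/\|\bfc'\|$. So $\kappa\ge R/(n^2\ell^{3/2})-2$, and the claim follows because $\kappa\ge1$.
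\end{proof}

{\it Proof of (i).} The $r_f$ are integers with mean $\bar r=\ell-\Delta/n$. Therefore $\sum_f(r_f-\bar r)^2\ge\rho(1-\rho/n)\ge\rho/2$. Parseval's identity gives $\sum_{a\ne0}|\hat r(a)|^2\ge n\rho/2$. So some $a\neq0$ has $|\hat r(a)|\ge\sqrt{\rho/2}$, and Lemma~\ref{lem:ap} applies because $n$ is prime. If $\delta=0$ and $s\ell\le n/2$, then $\rho=s\ell$.

{\it Proof of (ii).} Here $r$ is the indicator of a set $Z$ of $s$ frequencies, and any $s$ columns of the Fourier rows indexed by $Z$ are independent. Alexeev, Cahill and Mixon \cite{ACM} show that for such a set, and every divisor $d$ of $n$, each residue class modulo $d$ contains $\lfloor s/d\rfloor$ or $\lceil s/d\rceil$ elements of $Z$.

By Parseval's identity, the sum of $|\hat r(a)|^2$ over the subgroup of order $d$ is $d$ times the sum of the squares of these counts. It is therefore the same for $Z$ as for the interval $[s]$. By M\"obius inversion, so is the sum over the $a$ coprime to $n$. For the interval, the two terms $a=\pm1$ each contribute
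\[
\frac{\sin^2(\pi s/n)}{\sin^2(\pi/n)}\ge\Big(\frac{2\min(s,\tau)}\pi\Big)^2 .
\]
Hence some $a$ coprime to $n$ has $|\hat r(a)|\ge\frac{2\sqrt2}{\pi}\min(s,\tau)/\sqrt n$. Since $\sqrt2/\pi>0.45$, Lemma~\ref{lem:ap} completes the proof. \hfill$\square$

\end{document}
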